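\documentclass{article}
\usepackage[text={6.8in,8.6in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Opt}{C_{opt}}
\DeclareMathOperator{\artanh}{artanh}

\title{Beyond the Lieb-Robinson regime: a 0.74 approximation ratio\\ for linear-schedule Quantum Annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Worst-case guarantees for quantum annealing (QA) on bounded-degree graphs have relied on Lieb-Robinson bounds, which confine them to short anneals. For MaxCut over cubic graphs, the best such guarantee is the ratio $0.7020$ of Braida, Martiel and Todinca. We prove that the same algorithm, with the same linear schedule, achieves a ratio above $0.74$ for every annealing time larger than a constant independent of the graph. A 1-local analysis already gives more than $0.72$. The proof combines an adiabatic theorem at strong transverse field, uniform over all cubic graphs, with a four-qubit operator inequality that limits the energy lost at weak field. It assumes nothing about the spectral gap and uses no simulation.
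\end{abstract}

\section{Introduction}

Quantum annealing (QA) \cite{KN,FGGS} tackles an optimization problem by gradually exchanging a transverse field for a cost Hamiltonian. The adiabatic theorem promises an optimal solution after a time that may be exponential in the input size. Much less is known when the time is a constant. The usual test case is MaxCut over cubic graphs, where QA can be compared with its gate-based relative, QAOA \cite{QAOA}.

For constant-time QA with a linear schedule, a first ratio of $0.5933$ was proved in \cite{BMT22} and raised to $0.6003$ in \cite{BBW}. Braida, Martiel and Todinca \cite{BMT} then obtained $0.7020$ from a sharp Lieb-Robinson (LR) bound and the simulation of 930449 balls. To our knowledge this has remained the record for QA. They also estimated, without proof, that a cubic schedule would give $0.7165$. Their result exceeds the $0.6924$ of single-layer QAOA and the $0.6980$ of Hastings' classical 1-local algorithm \cite{Hastings}. Other algorithms do better: QAOA reaches $0.7559$ with two layers \cite{WL} and $0.79239$ with three \cite{Song}, and semidefinite programming reaches $0.9326$ \cite{HLZ}. The QAOA results require alternating tuned pulses and give no bound for a linear anneal. The LR method is hard to push further, because a longer anneal requires larger balls and their number explodes.

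In this work we prove the ratio $0.74$ for linear-schedule QA, by an argument whose error \emph{decreases} with the annealing time $T$. We follow the energy of the state as a function of the ratio $\Gamma$ of the transverse field to the coupling. There are three steps.
\begin{enumerate}
\item Down to $\Gamma=2.6$, the energy per qubit stays within $O(T^{-1/2})$ of its ground state value, on every cubic graph.
\item A trial state bounds that value, up to a correction due to odd cycles. Odd cycles also lower the optimal cut, which compensates for the correction.
\item Below $\Gamma=2.6$ the state may become excited, but commutators of local observables with the Hamiltonian still average to almost zero. An inequality on one vertex and its three neighbors turns this into a bound on the remaining loss.
\end{enumerate}

Several ideas come from earlier work. Callison et al.\ \cite{Callison} used the energy balance of a monotone sweep to show that it does no worse than random guessing; see also \cite{BRBW}. Combining positivity with equations of motion is the principle of the quantum bootstrap \cite{Han,AGN,LMN}. Bachmann, De Roeck and Fraas \cite{BDF} proved a size-independent adiabatic theorem for gapped lattice systems of polynomial volume growth. Cubic graphs can grow exponentially, so we use another argument. It rests on a commutator of the kind used in counterdiabatic driving \cite{Claeys}, which we control with Weitz's tree \cite{Weitz} and a count of self-avoiding walks in the manner of Fisher \cite{Fisher}.

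\paragraph{Organization of the paper:} Section~\ref{sec:2} defines the algorithm and gives two consequences of the Schr\"odinger equation. Section~\ref{sec:3} states the main theorem, carries out the three steps and combines them. Section~\ref{sec:4} discusses the scope of the result. The appendices contain the correlation estimates and the explicit certificate.

\section{Local analysis of QA and energy balance}\label{sec:2}

In this section we fix the setting, which is that of \cite{BMT}, and derive the identities that replace the LR bound.

\paragraph{Approximation ratio:} Let $G=(V,E)$ be a simple cubic graph with $n$ vertices, $m=3n/2$ edges and maximum cut $\Opt\ge m/2$. We write $\mathbb E[\mathrm{cut}]$ for the expected size of the cut returned by QA. The approximation ratio is the infimum of $\mathbb E[\mathrm{cut}]/\Opt$ over $G$.

\paragraph{Parametrized QA:} With $X_v,Z_v$ the Pauli operators of vertex $v$, put
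$$X=\sum_{v\in V}X_v,\qquad K=-\sum_{uv\in E}Z_uZ_v .$$
The cut size is $(m+K)/2$. Fix $\alpha>0$. The state starts in $|+\rangle^{\otimes n}$ and evolves for a time $T\geq1$ under
$$H=-(1-\tau)\frac{X}{\alpha}-\tau\,\frac{m+K}{2},\qquad \tau=\frac tT\in[0,1],$$
with $\hbar=1$. It is then measured in the computational basis. We denote by $\av{\cdot}$ the expectation in the current state. The letter $C$ and the $O(\cdot)$ notation stand for constants that depend at most on $\alpha$.

\paragraph{1-local analysis:} As in \cite{BMT}, an analysis is 1-local when the guarantee it produces depends only on the balls of radius 1 around the edges. These balls determine the number $N_\triangle$ of triangles. Each triangle has an uncut edge and each edge lies in at most two triangles, so
\begin{equation}\label{eq:opt}
\Opt\le m-N_\triangle/2 .
\end{equation}

\paragraph{Energy balance:} Let $J=\frac{\alpha\tau}{2(1-\tau)}$, $\Gamma=1/J$ and $L_J=X+JK$. Up to an additive constant,
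$$H=-\frac{1-\tau}{\alpha}\,L_J=-\frac\tau2\,(K+\Gamma X).$$
Ground states of $H$ are thus top eigenvectors of $L_J$. We use $J$ as the clock while $J\le J_*=5/13$, and $\Gamma$ afterwards, from $\Gamma=1/J_*=2.6$ down to $0$. For any observable $W(\tau)$,
\begin{equation}\label{eq:ehr}
\frac{d}{d\tau}\av W=T\av{i[H,W]}+\Big\langle\frac{dW}{d\tau}\Big\rangle .
\end{equation}
Since $L_J$ and $K+\Gamma X$ commute with $H$, we obtain
\begin{equation}\label{eq:balance}
\frac{d}{dJ}\av{L_J}=\av K,\qquad \frac{d}{d\Gamma}\av{K+\Gamma X}=\av X .
\end{equation}

\paragraph{Time averaging:} Equation \eqref{eq:ehr} also shows that commutators are small on average.

\begin{lemma}\label{lem:avg}
Let $W$ be a Hermitian operator that is a continuous and piecewise $C^1$ function of the clock. Suppose that $W$ and its derivative have norm $O(n)$. Then, for every interval $I\subseteq[0,J_*]$,
$$\int_I\av{i[L_J,W]}\,dJ=O(n/T),\qquad \int_0^{2.6}\av{i[K+\Gamma X,W]}\,d\Gamma=O(n/T).$$
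\end{lemma}
\begin{proof}
Each integral has the form $\int\phi(\tau)\av{i[H,W]}\,d\tau$. The function $\phi$ and its derivative are bounded in terms of $\alpha$, because $\tau$ stays away from $1$ in the first case and away from $0$ in the second. Substitute \eqref{eq:ehr} and integrate by parts.
\end{proof}

\section{Size-independent bounds on QA for MaxCut approximation}\label{sec:3}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\alpha>0$ there is a constant $C$ such that, for all $T\ge1$ and all cubic graphs, linear-schedule QA satisfies
\begin{align}
\mathbb E[\mathrm{cut}]&\ge\big(0.7402-C/\sqrt T\big)\,\Opt,\label{eq:main}\\
\mathbb E[\mathrm{cut}]&\ge\big(0.7219-C/\sqrt T\big)\,m-0.28\,N_\triangle.\label{eq:main1}
\end{align}
In particular, for every $T$ larger than a constant $T_0(\alpha)$, the approximation ratio is above $0.74$, and a 1-local analysis gives a ratio above $0.72$.
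\end{theorem}

The next three subsections correspond to the three steps of the introduction. Subsection~\ref{ssec:app} assembles them.

\subsection{Adiabatic bound at strong field}

We view vectors as functions of $z\in\{\pm1\}^V$, and identify functions of $z$ with diagonal operators. Let $z^v$ be $z$ with the spin $v$ flipped, and $\nabla_vf(z)=f(z^v)-f(z)$. By the Perron-Frobenius theorem, the largest eigenvalue $\Lambda(J)$ of $L_J$ is simple and has a positive unit eigenvector $\psi$. The function $\Lambda$ is convex, and $\Lambda'=\av{\psi,K\psi}\in[-m,m]$.

\begin{proposition}\label{prop:adia}
For $0\le J\le J_*$, the annealed state satisfies $\Lambda(J)-\av{L_J}\le Cn/\sqrt T$.
\end{proposition}

Put $\hat H=\Lambda-L_J\succeq0$. The vector $(K-\Lambda')\psi$ is orthogonal to $\psi$, so there is a unique real function $F$ with
\begin{equation}\label{eq:F}
\hat H^2F\psi=(K-\Lambda')\psi,\qquad \av{\psi,F\psi}=0 .
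\end{equation}
The strength of the field enters only through the following estimate, proved in Appendices~\ref{app:saw} and~\ref{app:reg}.

\begin{lemma}\label{lem:reg}
For $0\le J\le J_*$ and all $z$ and $v$,
$$\psi(z^v)\le3\psi(z),\qquad|\nabla_vF(z)|\le C,\qquad\sum_{u\ne v}|\nabla_u\nabla_vF(z)|\le C.$$
\end{lemma}

It implies that, up to a commutator, the rate at which excess energy is created is at most proportional to the excess energy itself.

\begin{lemma}\label{lem:form}
For $0\le J\le J_*$, the Hermitian operator $W_J=i[X,F]$ satisfies $\|W_J\|\le Cn$, $\|[K,W_J]\|\le Cn$ and
$$\Lambda'(J)-K\preceq C\big(\Lambda(J)-L_J\big)+i[L_J,W_J].$$
\end{lemma}
\begin{proof}
The norm bounds follow from $|\nabla_vF|\le C$ and $|\nabla_vK|\le6$. Consider
$$M=K-\Lambda'+i[L_J,W_J]=K-\Lambda'-[\hat H,[\hat H,F]].$$
This matrix is real and symmetric, and $M\psi=0$ by \eqref{eq:F}. Any such matrix satisfies, for every complex function $f$,
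$$\av{f\psi,Mf\psi}=-\frac12\sum_{z,z'}M_{zz'}\,\psi(z)\psi(z')\,|f(z)-f(z')|^2 .$$
The same identity applied to $\hat H$ gives
$$\av{f\psi,\hat Hf\psi}=\frac12\sum_{z,v}\psi(z)\psi(z^v)|\nabla_vf(z)|^2.$$
The only off-diagonal entries of $M$ are
$$M_{z,z^v}=J\,\nabla_vK(z)\,\nabla_vF(z),\qquad M_{z,z^{uv}}=-2\,\nabla_u\nabla_vF(z)\quad(u\ne v).$$
Those of the first kind are bounded, so they contribute at most $C\av{f\psi,\hat Hf\psi}$ in absolute value. For the second kind, Lemma~\ref{lem:reg} gives
$$\psi(z)\psi(z^{uv})|f(z)-f(z^{uv})|^2\le6\,\psi(z)\psi(z^v)|\nabla_vf(z)|^2+6\,\psi(z^v)\psi(z^{uv})|\nabla_uf(z^v)|^2 .$$
Multiply by $|\nabla_u\nabla_vF(z)|$, which does not change when $z_v$ is flipped, and sum over $z,u,v$. By the last bound of Lemma~\ref{lem:reg}, both resulting sums are at most $C\av{f\psi,\hat Hf\psi}$. Hence $-M\preceq C\hat H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adia}]
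Let $\Delta(J)=\Lambda(J)-\av{L_J}$. Then $\Delta(0)=0$, and $\Delta'=\Lambda'-\av K$ by \eqref{eq:balance}. Divide $[0,J_*]$ into $\lceil\sqrt T\rceil$ intervals of equal length $h$. On an interval with left end $J_0$, apply Lemma~\ref{lem:form} at $J_0$. Replacing $L_{J_0}$ and $\Lambda(J_0)$ by $L_J$ and $\Lambda(J)$ on its right-hand side costs $O(nh)$. Thus
$$\Delta'(J)\le C\Delta(J)+\av{i[L_J,W_{J_0}]}+\big(\Lambda'(J)-\Lambda'(J_0)\big)+Cnh .$$
Integrate from $0$ to $J$. By Lemma~\ref{lem:avg}, the commutators contribute $O(n/T)$ per interval. By convexity, the differences of $\Lambda'$ contribute at most $2mh$ in total. Therefore $\Delta(J)\le C\int_0^J\Delta+Cn/\sqrt T$, and Gr\"onwall's inequality concludes.
\end{proof}

\subsection{Ground state energy at $\Gamma=2.6$}

We measure the frustration of $G$ by
$$\Xi=\sum_{\gamma\text{ odd cycle of }G}|\gamma|\,\xi^{|\gamma|},\qquad \xi=\frac5{24}.$$

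\begin{proposition}\label{prop:trial}
The largest eigenvalue of $K+2.6X$ is at least $2.74557\,n-2.35443\,\Xi$.
\end{proposition}
\begin{proof}
We use the square root of a classical Gibbs measure as a trial state, as in \cite{VWPC}, together with the usual high-temperature expansion. Let $\sigma_{uv}=-z_uz_v$ and $a=1/5$. For a subgraph $G'$, put $\mathcal Z(G')=\mathbb E_z\prod_{e\in E(G')}(1+a\sigma_e)>0$, with $z$ uniform. Expanding the product, $\mathcal Z(G')$ is the sum of $(-a)^{|S|}$ over the edge sets $S$ of $G'$ with all degrees even. Since degrees are at most 3, these sets are the unions of vertex-disjoint cycles. Define
$$\lambda=\frac1{\mathcal Z(G)}\sum_S|S|(-a)^{|S|}=\sum_{\gamma\text{ cycle}}|\gamma|(-a)^{|\gamma|}\frac{\mathcal Z(G-\gamma)}{\mathcal Z(G)},$$
where $G-\gamma$ is obtained by deleting the vertices of $\gamma$.

Take the unit vector $\varphi(z)\propto\prod_e(1+a\sigma_e)^{1/2}$. We have $\lambda=a\,\partial_a\log\mathcal Z(G)$ and $a\sigma_e/(1+a\sigma_e)=(a\sigma_e-a^2)/(1-a^2)$. It follows that
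$$\av{\varphi,K\varphi}=am+\frac{1-a^2}{a}\lambda .$$
Next, $\av{\varphi,X_v\varphi}=(1-a^2)^{3/2}\mathcal Z(G-v)/\mathcal Z(G)$. Each $S$ covers exactly $|S|$ vertices, so
$$\av{\varphi,X\varphi}=(1-a^2)^{3/2}(n-\lambda).$$
With $c=2.6\cdot0.96^{3/2}=2.4455705\ldots$, we get $\av{\varphi,(K+2.6X)\varphi}=(0.3+c)n+(4.8-c)\lambda$.

It remains to show that $\lambda\ge-\Xi$. At most $2|\gamma|$ edges meet a cycle $\gamma$. When the spins of $\gamma$ are uniform and the others are fixed, each of these edges has a uniform $\sigma_e$. Jensen's inequality then gives $\mathcal Z(G)\ge(1-a^2)^{|\gamma|}\mathcal Z(G-\gamma)$. Drop the even cycles from $\lambda$ and use $a/(1-a^2)=\xi$.
\end{proof}

\subsection{Local bound at weak field}

The aim of this subsection is to relate the final cut to the energy at $\Gamma=2.6$. Write $\mathcal E(\Gamma)=\av{K+\Gamma X}$ for the annealed state, so that $\mathcal E(0)=2\,\mathbb E[\mathrm{cut}]-m$.

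\begin{proposition}\label{prop:tail}
On every cubic graph, $30\,\mathcal E(0)\ge208.19\,\mathcal E(2.6)-549.98\,n-Cn/T$.
\end{proposition}

Fix a vertex $v$. For $u\sim v$ let $\sigma_u=-Z_uZ_v$, and put
$$k_v=\sum_{u\sim v}\sigma_u,\qquad\pi_v=\prod_{u\sim v}\sigma_u,\qquad\tilde X_v=\sum_{u\sim v}X_u .$$
For real parameters $A_1,A_2,B,p,q$, define the Hermitian operators
\begin{equation}\label{eq:N}
U_v=iX_v(p\,k_v+q\,\pi_v),\qquad N_v=A_1X_v+A_2\tilde X_v+\frac B2k_v-\frac i2[K+\Gamma X,U_v].
\end{equation}
The operator $N_v$ acts only on $v$ and its three neighbors, and it has the same form at every vertex of every cubic graph. Its norm is best expressed through
\begin{equation}\label{eq:par}
r=2p+q,\quad s=\frac B2+2\Gamma p,\quad\omega=-4\Gamma q,\quad\mu=2A_2+r,\quad\nu=A_1+A_2-5p-q,
\end{equation}
and the function
$$\Phi(a,b,c,d,e,f)=3a^2+3b^2+c^2+d^2+e^2+f^2+2\sqrt{3(ac+bf)^2+3(ae+bd)^2+(ef-cd)^2}.$$

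\begin{lemma}\label{lem:star}
The operator $N_v$ is a linear function of $(B,r,s,\omega,\mu,\nu)$. For all real values of these six parameters, $\|N_v\|^2\le\max(\Phi_+,\Phi_-,\Phi_0)$, where
\begin{align*}
\Phi_+&=\Phi\big(s,\,-r,\,\tfrac{B-\omega}2,\,\tfrac{B+\omega}2,\,\mu,\,\nu\big),\\
\Phi_-&=\Phi\big(\tfrac B2,\,r,\,s,\,s-\tfrac\omega2,\,\mu-2r,\,\mu-\nu-r\big),\\
\Phi_0&=\max\big\{(\nu+2r)^2+(s+\tfrac\omega2)^2,\ (\nu+3r-\mu)^2+\tfrac{B^2}4\big\}.
\end{align*}
\end{lemma}

This is a block diagonalization, done in Appendix~\ref{app:star}. In Appendix~\ref{app:cert} we use it to prove the next lemma by an explicit choice of the parameters.

\begin{lemma}\label{lem:cert}
There are continuous piecewise polynomial functions $A_1,A_2,B,p,q,w$ of $\Gamma\in[0,2.6]$ such that
$$w'=B,\quad A_1+3A_2=w+\Gamma B,\quad w(0)=30,\quad w(2.6)=208.19,\quad\int_0^{2.6}\|N_v\|\,d\Gamma\le549.98 .$$
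\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
We have $\sum_vk_v=2K$ and $\sum_v\tilde X_v=3X$. By \eqref{eq:balance} and \eqref{eq:N},
$$\frac{d}{d\Gamma}(w\mathcal E)=(w+\Gamma B)\av X+B\av K=\sum_v\av{N_v}+\frac12\Big\langle i\Big[K+\Gamma X,\sum_vU_v\Big]\Big\rangle .$$
Integrate over $[0,2.6]$. The first term gives at most $549.98\,n$, and the second gives $O(n/T)$ by Lemma~\ref{lem:avg}.
\end{proof}

\subsection{Application to the approximation ratio of MaxCut}\label{ssec:app}

We now prove Theorem~\ref{thm:main}. Since $K+2.6X=2.6L_{J_*}$, Propositions~\ref{prop:adia} and~\ref{prop:trial} give
$$\mathcal E(2.6)\ge2.74557\,n-2.35443\,\Xi-Cn/\sqrt T.$$
Insert this in Proposition~\ref{prop:tail}. We have $208.19\cdot2.74557-549.98>21.62$ and $208.19\cdot2.35443/60<8.17$. With $n=2m/3$, we obtain
\begin{equation}\label{eq:master}
\mathbb E[\mathrm{cut}]\ge\Big(\frac12+\frac{21.62}{90}\Big)m-8.17\,\Xi-\frac{Cm}{\sqrt T}\ge0.7402\,m-8.17\,\Xi-\frac{Cm}{\sqrt T}.
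\end{equation}
The two claims come from two bounds on $\Xi$.

\paragraph{Global bound:} Every odd cycle contains one of the $m-\Opt$ edges left uncut by a fixed maximum cut. An edge lies on at most $2^{\ell-2}$ cycles of length $\ell$. With $y=2\xi=5/12$,
$$\Xi\le(m-\Opt)\sum_{\ell\ge3\text{ odd}}\frac{\ell y^\ell}4=\frac{m-\Opt}4\Big(\frac{y(1+y^2)}{(1-y^2)^2}-y\Big)\le0.075\,(m-\Opt).$$
As $8.17\cdot0.075<0.7402$ and $m\le2\Opt$, inequality \eqref{eq:master} implies \eqref{eq:main}.

\paragraph{1-local bound:} A vertex lies on at most $3\cdot2^{\ell-3}$ cycles of length $\ell$, and so on at most 12 pentagons. A vertex $v$ that is on no triangle lies on at most 6 pentagons. To see this, let $d_x$ be the number of common neighbors of $v$ and a vertex $x$ at distance 2, so that $\sum_xd_x=6$. Summing over the edge $xx'$ opposite to $v$, the number of pentagons is at most
$$\sum_{xx'\in E}d_xd_{x'}\le\frac12\sum_xd_x^2(3-d_x)\le\sum_xd_x=6 .$$
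At most $3N_\triangle$ vertices lie on a triangle. Hence
$$\Xi\le3\xi^3N_\triangle+\xi^5(6n+18N_\triangle)+\frac{3y^7}{8(1-y^2)}\,n\le0.0342\,N_\triangle+0.003345\,n .$$
Substituting in \eqref{eq:master} gives \eqref{eq:main1}. By \eqref{eq:opt}, $0.7219\,m-0.28N_\triangle\ge0.7219\,\Opt$, which proves the last statement of the theorem.\qed

\section{Discussion}\label{sec:4}

Theorem~\ref{thm:main} and the result of \cite{BMT} concern the same algorithm in different regimes. The latter holds at the explicit values $T=3.33$ and $\alpha=1.53$. Ours holds for every $\alpha$ and every $T\ge T_0(\alpha)$, including times that grow with $n$. We have not estimated $T_0$, and the value given by the proof is presumably large. As in \cite{BMT}, the word 1-local describes the analysis and not the dynamics. Our bound also remains below those of two-layer and three-layer QAOA.

The four-qubit inequality would not be enough on its own. It holds on $K_4$, where no cut has more than two thirds of the edges. The adiabatic stage supplies the missing information: a graph with few short odd cycles enters the second stage with a larger value of $\mathcal E$ than $K_4$ has per qubit, and this difference is multiplied by $w(2.6)/w(0)\approx7$.

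\paragraph{Toward better ratios:} We do not expect $0.74$ to be tight. The trial state has no adjustable correlation at distance 2. The certificate ignores the constraints that relate the neighborhoods of two adjacent vertices. An improvement at either point would feed directly into \eqref{eq:master}.

\paragraph{Directions for generalizing the construction.}
\begin{enumerate}
\item The schedule enters only through Lemma~\ref{lem:avg}. The theorem therefore holds when $\tau$ is replaced in $H$ by any $C^2$ function $f(\tau)$ with $f(0)=0$, $f(1)=1$ and $f'>0$, the constant $C$ then depending on $f$. This includes the cubic schedule proposed in \cite{BMT}.
\item For degree $d$, the analogue of $N_v$ splits into blocks of size at most $d+1$. Larger degrees thus seem within reach, although the trial state would need a new analysis.
\end{enumerate}

\subsection*{Conclusion}
We raised the proven approximation ratio of constant-time, linear-schedule QA for MaxCut over cubic graphs from $0.7020$ to $0.74$, and to $0.72$ within a 1-local analysis. The argument follows the energy rather than the spread of information, which lets it cover arbitrarily slow anneals whether or not the spectral gap closes.

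\appendix
\section{Weighted self-avoiding walks}\label{app:saw}

Consider the product graph $G\times\delta\mathbb Z$. A \emph{time edge} joins $(v,t)$ to $(v,t+\delta)$, and has weight $e^{-2\delta}$ and length $\delta$. A \emph{space edge} joins $(u,t)$ to $(v,t)$ for $uv\in E$, and has weight $\delta J_*$ and length 1. For a walk $\gamma$, let $\theta(\gamma)$ be the product of the weights of its edges and $|\gamma|$ the sum of their lengths.

\begin{lemma}\label{lem:saw}
There are absolute constants $\kappa>0$, $0<\delta_0\le1$ and $C$ such that, for $\delta\le\delta_0$, the self-avoiding walks from any given vertex satisfy $\sum_\gamma\theta(\gamma)e^{\kappa|\gamma|}\le C/\delta$.
\end{lemma}
\begin{proof}
A walk alternates between runs of time edges, possibly empty, and space steps. Measure the displacement $y$ of a run in units of $1/2$. A run followed by a prescribed space step then has weight $J_*\delta e^{-|y|}$, with $y\in2\delta\mathbb Z$. Sums over $y$ are Riemann sums for the measure $\frac12J_*e^{-|y|}dy$. We first compute with this measure and with $\kappa=0$.

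Call a space step a \emph{return} if it uses the same edge of $G$ as the previous space step. To a walk that ends with a space step we attach a potential, as follows.
\begin{itemize}
\item If the step is not a return, the potential is $a(\ell)=38+6e^{-\ell}$, where $\ell$ is the extent of the last run.
\item If it is a return, the potential is $b(\ell)=39-17e^{-\ell}$, where $\ell$ is the distance from the landing point to the run before last. That run lies on the same time line.
\end{itemize}
Put $\bar a=\int_0^\infty e^{-y}a(y)dy=41$ and $\bar b=\int_0^\infty e^{-y}b(y)dy=30.5$. Extend the walk by one run and one space step, and sum the added weight times the new potential.

In the first case, the two steps that are not returns contribute $2\bar aJ_*$. A return must not land on the previous run, which we may take to be $[-\ell,0]$. It contributes $\frac12\bar bJ_*$ for $y>0$ and $\frac12e^{-\ell}\bar bJ_*$ for $y<-\ell$. The total is
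$$J_*\big(97.25+15.25e^{-\ell}\big)\le0.99\,a(\ell).$$

In the second case, moving away from the run before last contributes at most $J_*(\bar a+\bar b/2)$. When moving toward it, the walk must stop within distance $\ell$. It cannot then make a return, which would land on the last run. The total is at most
$$J_*\Big(\bar a+\frac{\bar b}2+\int_0^\ell e^{-y}a(y)dy\Big)=J_*\big(97.25-38e^{-\ell}-3e^{-2\ell}\big)\le J_*\big(100.25-44e^{-\ell}\big)\le0.99\,b(\ell).$$

The potentials are Lipschitz and take values in $[22,44]$. Passing to Riemann sums and inserting the factor $e^{\kappa|\gamma|}$ therefore changes these totals by an amount that tends to $0$ with $\delta$ and $\kappa$, uniformly in $\ell$. For small $\delta$ and $\kappa$, both bounds hold with $0.995$ in place of $0.99$. The walks that end with their $j$-th space step thus contribute $O(0.995^j)$. Summing over $j$ and over the final run gives $O(1/\delta)$.
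\end{proof}

\section{Proof of Lemma~\ref{lem:reg}}\label{app:reg}

\paragraph{Amplitude ratios:} Fix $v$, and let $z$ maximize $\varrho=\psi(z^v)/\psi(z)$. Then $\psi(z^{uv})/\psi(z^v)\le\psi(z^u)/\psi(z)$ for all $u\neq v$. Subtract the eigenvalue equation $\Lambda=JK(z)+\sum_u\psi(z^u)/\psi(z)$ from the same equation at $z^v$. This gives $\varrho-1/\varrho\le6J_*$, and so $\varrho<3$.

\paragraph{Reduction to a classical model:} For $\delta\le\delta_0$, an integer $N$ and a real $\eta$, let
$$\psi_\eta=e^{\delta X}e^{\delta(J+\eta\delta)K}\,e^{\delta X}e^{\delta(J+2\eta\delta)K}\cdots e^{\delta X}e^{\delta(J+N\eta\delta)K}\mathbf 1,\qquad F_\delta=\partial_\eta\log\psi_\eta\big|_{\eta=0},$$
where $\mathbf 1$ is the constant function. As $\delta\to0$ with $N\delta=\Theta$ fixed, the Trotter formula gives
$$F_\delta(z)\longrightarrow\int_0^\Theta t\,\frac{\big(e^{-t\hat H}Ke^{-(\Theta-t)\hat H}\mathbf 1\big)(z)}{\big(e^{-\Theta\hat H}\mathbf 1\big)(z)}\,dt .$$
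Split $e^{-t\hat H}$ into the projector onto $\psi$ and the rest, and let $\Theta\to\infty$ on the fixed graph $G$. If $g>0$ is the spectral gap of $\hat H$, the first part is independent of $z$ up to $O_G(\Theta^2e^{-g\Theta})$. By dominated convergence, the second part tends to
$$\frac1{\psi(z)}\int_0^\infty t\,\big(e^{-t\hat H}(K-\Lambda')\psi\big)(z)\,dt=F(z).$$
It is therefore enough to bound the differences of $F_\delta$, uniformly in $N$ and $\delta$.

Up to a constant factor, $\psi_\eta(z)$ is the partition function of an Ising model on $G\times\{0,\delta,\dots,N\delta\}$ whose layer $0$ is pinned to $z$. Time edges have coupling $\artanh e^{-2\delta}$. Space edges at time $t>0$ have coupling $-\delta(J+\eta t)$, and layer $0$ has none. At $\eta=0$, the absolute value of the $\tanh$ of each coupling is at most the weight given in Appendix~\ref{app:saw}.

\paragraph{Reduction to a tree:} We use Weitz's theorem \cite[Theorem 3.1]{Weitz}, in its form for edge-dependent couplings \cite[Lemma 4]{ZLB}. Take a finite Ising model with some pinned spins, and an unpinned vertex $o$. Form the tree of self-avoiding walks from $o$, stopped at pinned vertices, and add a pinned leaf for each step that closes a cycle. Copies of edges and of pinned vertices keep their couplings and values. The values on the added leaves depend only on the graph. The theorem states that the spin at $o$ has the same law in the tree as in the original model.

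Unpin $o=(v,0)$ and apply this for each $\eta$. The root has a single child. We call the copies of the pinned vertices $(u,0)$, $u\ne v$, \emph{boundary leaves}. Write $\theta(x,y)$ for the weight of the tree path from $x$ to $y$, and $|x|$ for the length of the path from $o$ to $x$. Let $\mathbb E_\pm$ be the expectation in the tree, at $\eta=0$, given that the root spin $\varsigma_o$ equals $\pm1$. Differentiating the log-odds of the root gives
\begin{equation}\label{eq:gradF}
\nabla_vF_\delta(z)=2z_v\,\delta\sum_et_eD_e,\qquad D_e=\tfrac12\big(\mathbb E_+-\mathbb E_-\big)[\varsigma_x\varsigma_y].
\end{equation}
The sum runs over the space edges $e=xy$ of the tree, with $x$ the parent of $y$, and $t_e\le|x|$ is the time coordinate of $e$.

\paragraph{First differences:} The following facts hold with arbitrary external fields on the tree. The conditional mean of a spin given its parent is affine, with slope at most the weight of the edge in absolute value. Let $\phi$ be a function of the spins in the subtree of $x$, with $|\phi|\le1$, and let $b$ be $x$ or an ancestor of $x$. By the Markov property, $\mathbb E[\phi\,|\,\varsigma_b]$ has slope at most $\theta(b,x)$ in absolute value. In particular $|D_e|\le\theta(o,x)$. Each $x$ has at most three space edges, so Lemma~\ref{lem:saw} gives
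\begin{equation}\label{eq:sum}
\delta\sum_e(1+|x|)^2\,\theta(o,x)\le C .
\end{equation}
With \eqref{eq:gradF}, this proves $|\nabla_vF_\delta|\le C$.

\paragraph{Second differences:} Fix $e=xy$ and put $\phi=\varsigma_x\varsigma_y$. Let $b\neq o$ be an unpinned vertex on the path from $o$ to $y$. The derivative of $D_e$ with respect to an external field at $b$ is $\frac12(\mathrm{Cov}_+-\mathrm{Cov}_-)(\phi,\varsigma_b)$.

If $b\ne y$, each covariance is the slope of $\mathbb E[\phi\,|\,\varsigma_b]$ times $1-\mathbb E_\pm[\varsigma_b]^2$. The derivative is then at most $2\theta(o,b)\theta(b,x)=2\theta(o,x)$ in absolute value. If $b=y$, the covariance is $\mathbb E_\pm[\varsigma_x]-\mathbb E_\pm[\phi]\,\mathbb E_\pm[\varsigma_y]$, which gives the bound $3\theta(o,x)$.

Now flip one boundary leaf $\ell$, and let $b(\ell)$ be the last vertex shared by the paths from $o$ to $\ell$ and to $y$. The flip affects $D_e$ only through the effective field that the branch containing $\ell$ exerts on $b(\ell)$. Across an edge of coupling $\beta$, effective fields are transmitted by $f(h)=\artanh(\tanh\beta\tanh h)$. Since $|f'|$ is even and decreases with $|h|$,
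$$\tanh\frac{|f(h)-f(h')|}2\le|\tanh\beta|\,\tanh\frac{|h-h'|}2 .$$
The field at $b(\ell)$ thus changes by at most $2\artanh\theta_\ell$, where $\theta_\ell=\theta(b(\ell),\ell)$. Consequently $D_e$ changes by at most
\begin{equation}\label{eq:flip}
\theta(o,x)\min\{2,\ 6\artanh\theta_\ell\}\le7\,\theta(o,x)\,\theta_\ell ,
\end{equation}
whatever the values of the other leaves.

We claim that $\sum_\ell\theta_\ell\le C(1+|x|)$. First, for any tree vertex $c$, the boundary leaves in the subtree of $c$ satisfy $\sum_\ell\theta(c,\ell)\le1+3\delta J_*\cdot C/\delta\le C$. Indeed, at most one of them is reached without a space step. For the others, cut the path before its last space step and use Lemma~\ref{lem:saw}.

It remains to sum the weights of the edges that branch off the path from $o$ to $y$. The path has at most $2+|x|/\delta$ vertices, and each has at most three space edges of weight $\delta J_*$. A time edge can branch off only at an endpoint of a space edge of the path. There are at most $2(1+|x|)$ such endpoints, each with at most two time edges. This proves the claim.

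Flipping $z_u$ flips all the copies of $(u,0)$, and we flip them one at a time. Every boundary leaf belongs to exactly one $u$. By \eqref{eq:gradF}, \eqref{eq:flip} and \eqref{eq:sum},
$$\sum_{u\ne v}|\nabla_u\nabla_vF_\delta(z)|\le14\,\delta\sum_et_e\,\theta(o,x)\sum_\ell\theta_\ell\le C.$$
This completes the proof.\qed

\section{Proof of Lemma~\ref{lem:star}}\label{app:star}

We drop the index $v$ from $k_v$, $\pi_v$ and $\tilde X_v$. Each $\sigma_u$ anticommutes with $X_v$ and $X_u$ and commutes with the other terms of $X$. The only terms of $K$ that fail to commute with $U_v$ are those of $k$. Using $k\pi=(k^2-3)/2$, we find
$$\frac i2[K+\Gamma X,U_v]=pX_vk^2+qX_v\frac{k^2-3}2-\Gamma pS_1-\Gamma qS_2,$$
where $S_1=\sum_{u\sim v}(1+X_vX_u)\sigma_u$ and $S_2=(1+X_v\tilde X)\pi$.

Work in the common eigenbasis of the four $X$ operators, with signs chosen so that each $\sigma_u$ flips $X_u$ and $X_v$ with amplitude 1. Let $j$ be the number of neighbors with $X_u=-1$, so that $\tilde X=3-2j$. The operator $N_v$ commutes with the permutations of the neighbors and with the parity $X_v\prod_{u\sim v}X_u$. In a sector of fixed parity, $j$ determines $X_v$. The entry $(j,j+1)$ of $S_1$ is twice that of $k$ if $X_v=1$ in state $j$, and is zero otherwise.

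\paragraph{Symmetric sectors:} The basis is $j=0,1,2,3$. The matrix $k$ is tridiagonal, with zero diagonal and off-diagonal entries $\sqrt3,2,\sqrt3$. Hence $k^2$ has diagonal $(3,7,7,3)$ and entries $2\sqrt3$ at positions $(0,2)$ and $(1,3)$. The operator $\pi$ exchanges $j$ and $3-j$. In both parity sectors, $N_v$ has the form
$$\mathsf M(a,b,c,d,e,f)=\begin{pmatrix}e+f&\sqrt3a&\sqrt3b&c-d\\ \sqrt3a&e-f&c+d&-\sqrt3b\\ \sqrt3b&c+d&-e+f&\sqrt3a\\ c-d&-\sqrt3b&\sqrt3a&-e-f\end{pmatrix}.$$
By \eqref{eq:par}, the arguments are those of $\Phi_+$ when $X_v=(-1)^j$, and those of $\Phi_-$ when $X_v=-(-1)^j$. In terms of two-qubit Pauli matrices,
$$\mathsf M=\sqrt3a\,\mathsf{IX}+\sqrt3b\,\mathsf{XZ}+c\,\mathsf{XX}+d\,\mathsf{YY}+e\,\mathsf{ZI}+f\,\mathsf{IZ},$$
and so
$$\mathsf M^2=3a^2+3b^2+c^2+d^2+e^2+f^2+2\big[\sqrt3(ac+bf)\,\mathsf{XI}+\sqrt3(ae+bd)\,\mathsf{ZX}+(ef-cd)\,\mathsf{ZZ}\big].$$
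The last three Pauli matrices anticommute pairwise. Therefore $\|\mathsf M\|^2=\Phi(a,b,c,d,e,f)$.

\paragraph{Remaining sectors:} These come in two identical copies, with basis $j=1,2$. There $k$ is the $2\times2$ Pauli matrix $\mathsf X$, while $\pi=-\mathsf X$ and $\tilde X=\mathsf Z$. We find
$$N_v=(\nu+2r)\mathsf Z+(s+\tfrac\omega2)\mathsf X\quad\text{if }X_v=\mathsf Z,\qquad N_v=(\mu-\nu-3r)\mathsf Z+\tfrac B2\mathsf X\quad\text{if }X_v=-\mathsf Z.$$
This gives $\Phi_0$. All the blocks are linear in the six parameters.\qed

\section{Proof of Lemma~\ref{lem:cert}}\label{app:cert}

Let $B$, $p$ and $q$ interpolate the values of Table~\ref{tab:nodes} linearly, and let $w=30+\int_0^\Gamma B$.

\begin{table}[ht]\centering
\begin{tabular}{c|rrrrrrrrr}
$\Gamma$&0&0.2&0.5&0.8&1.2&1.5&1.8&2.2&2.6\\\hline
$B$&0&14.2&29&42.6&62&77&93&115&138.4\\
$p$&10&8.2&6&5.9&6&6.2&6.3&6.5&6.7\\
$-q$&20&13.4&5&2.6&1&0.8&0.5&0.3&0.2\\
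$w$&30&31.42&37.90&48.64&69.56&90.41&115.91&157.51&208.19
\end{tabular}
\caption{Values at the nodes.}\label{tab:nodes}
\end{table}

By \eqref{eq:par}, the condition $A_1+3A_2=w+\Gamma B$ is equivalent to
\begin{equation}\label{eq:munu}
\mu+\nu=w+\Gamma B-3p .
\end{equation}
We choose $\mu$ piecewise quadratic and define $\nu$ by \eqref{eq:munu}. This determines $A_1$ and $A_2$.

On an interval $[\Gamma_-,\Gamma_+]$ between two nodes, each of the six parameters is then a polynomial of degree at most 2. We write it in Bernstein form,
$$(1-y)^2c_-+2y(1-y)c_\circ+y^2c_+,\qquad y=\frac{\Gamma-\Gamma_-}{\Gamma_+-\Gamma_-}.$$
The outer coefficients $c_\pm$ are the values at the nodes. For an affine function $g$, the middle coefficients of $g$ and $\Gamma g$ are $(g_-+g_+)/2$ and $(\Gamma_-g_++\Gamma_+g_-)/2$. That of $w$ is $w_-+(\Gamma_+-\Gamma_-)B_-/2$.

Table~\ref{tab:cert} lists all the coefficients, the middle ones in the rows marked $\circ$. The column $\mu$ is the definition of $\mu$. The other five parameters are exact, and follow from Table~\ref{tab:nodes}, \eqref{eq:par} and \eqref{eq:munu}. The next three columns are upper bounds on $\Phi_+$, $\Phi_-$ and $\Phi_0$. In every row, all three are at most $R^2$.

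\begin{table}[ht]\centering\small
\begin{tabular}{c|rrrrrr|rrr|r}
$\Gamma$&$B$&$r$&$s$&$\omega$&$\mu$&$\nu$&$\Phi_+\le$&$\Phi_-\le$&$\Phi_0\le$&$R$\\\hline
0&0&0&0&0&0&0&0&0&0&0\\
$\circ$&7.1&1.5&5.55&8&2.1&0.6&176.2&150&105&13.3\\
0.2&14.2&3&10.38&10.72&3.6&6.06&559&561&394&23.7\\
$\circ$&21.6&5&16.1&15.4&6.1&12.6&1464&1345&1078&38.3\\
0.5&29&7&20.5&10&6.7&27.7&2695&2694&2390&52.0\\
$\circ$&35.8&8.1&25.65&10.6&7.5&39.15&4483&4479&4022&67.0\\
0.8&42.6&9.2&30.74&8.32&7.7&57.32&7389&7388&6952&86.0\\
$\circ$&52.3&10.1&38.03&7.84&8.6&81.07&12826&12809&12016&113.3\\
1.2&62&11&45.4&4.8&8.6&117.36&22465&22466&21707&149.9\\
$\circ$&69.5&11.3&51.19&4.92&8.9&144.36&31811&31813&30755&178.4\\
1.5&77&11.6&57.1&4.8&8.8&178.51&45320&45296&44228&212.9\\
$\circ$&85&11.85&63.11&4.38&9.2&213.06&61841&61819&60320&248.7\\
1.8&93&12.1&69.18&3.6&9.2&255.21&84764&84762&83109&291.2\\
$\circ$&104&12.4&77.56&3.28&9.6&311.51&121710&121705&119378&348.9\\
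2.2&115&12.7&86.1&2.64&9.6&381.41&175672&175629&173137&419.2\\
$\circ$&126.7&12.95&94.99&2.44&9.9&452.55&241516&241521&238171&491.5\\
2.6&138.4&13.2&104.04&2.08&10&537.93&333292&333183&329511&577.4
\end{tabular}
\caption{Bernstein coefficients of the certificate, and the norm bounds of Lemma~\ref{lem:star}.}\label{tab:cert}
\end{table}

Each bound is a direct substitution. For example, the row $\Gamma=0.5$ gives
$$\Phi_+=2690.43+2\sqrt{4.4506},\qquad\Phi_-=2275.54+2\sqrt{43623.9775},\qquad\Phi_0=2389.14,$$
all below $52^2=2704$.

By Lemma~\ref{lem:star} and the triangle inequality, $\|N_v\|\le(1-y)^2R_-+2y(1-y)R_\circ+y^2R_+$ on each interval. Each of the three weights has mean $1/3$. Summing $(\Gamma_+-\Gamma_-)(R_-+R_\circ+R_+)/3$ over the eight intervals, we get
$$\int_0^{2.6}\|N_v\|\,d\Gamma\le\frac{0.2\cdot37+0.3\,(114+205+541.2+752.8)+0.4\,(349.2+1059.3+1488.1)}3=549.98 .$$
This proves the lemma.\qed

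\end{document}
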